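\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title[Radial NLW with supercritical power growth]{Global well-posedness for radial Nonlinear Wave Equations with energy-supercritical power growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness and scattering, for radial data of arbitrary size, for defocusing wave equations on $\R^3$ whose nonlinearity is energy-supercritical by a power. For each $5<q<9$ we give an explicit smooth defocusing term $W$, nearly piecewise linear, such that $u_{tt}-\Delta u+|u|^{q-1}u+W(u)=0$ has this property. The same $W$ works for a general class of defocusing nonlinearities of order $q$, including systems. Earlier results for all radial data allowed only logarithmically supercritical growth. The proof rests on Morawetz estimates localized to thin shells around light cones. We also obtain a global existence result on $\R^4$.

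In an appendix, we show that for suitable $W$ the bounds are polynomial in the size of the data.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to exhibit defocusing wave equations which are supercritical by a power, rather than by a logarithm, and whose radial solutions are nevertheless all global. We consider
\begin{align*}
\textrm{(NLW)}\quad \left\lbrace\begin{array}{c}u_{tt}-\Delta u+F(u)=0,\quad (t,x)\in \R\times\R^d,\\
(u,u_t)|_{t=0}=(u_0,u_1),
\end{array}\right.
\end{align*}
for $d=3,4$, where $u$ takes values in $\R^N$ and $F=\nabla G$ with $G\geq 0$. For radial solutions we write the conserved \emph{energy} as
\begin{align*}
E[u,u_t]=\int_0^\infty\big(|u_t|^2+|u_r|^2+2G(u)\big)r^{d-1}dr.
\end{align*}
The power $F(u)=|u|^{q-1}u$ is \emph{energy-critical} when $q=q_d:=\frac{d+2}{d-2}$, and in that case smooth solutions are global \cite{Struwe,Grillakis,SS}. It is \emph{energy-supercritical} when $q>q_d$. In this range global existence is known if a critical norm is assumed to stay bounded (see, e.g., \cite{KM,KV}), and for special classes of large data (see, e.g., \cite{KS,DWZ}).

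Results for all data in a symmetry class have stayed very close to the critical power. Tao \cite{Tao} treated $F(u)=u^5\log(2+u^2)$ for radial data on $\R^3$, and Shih \cite{Shih} raised the power of the logarithm to $4/3$. Roy \cite{Roy} treated a $\log\log$ factor without symmetry. Bulut and Dodson \cite{BD} treated $u^3\log(3+u^2)$ on $\R^4$, both for radial data and under partial symmetry. Colombo and Haffter \cite{CH} reached powers $q=5+\delta$, but with $\delta$ depending on the size of the data. The logarithmic restriction has a clear source. Higher Sobolev norms are estimated by the exponential of a spacetime norm, and a logarithm is about all that this exponential can absorb.

There is also good reason not to expect a general theorem at supercritical powers. Tao \cite{TaoSys} constructed blow-up for defocusing systems on $\R^3$ of every order $q>5$. For pure powers in dimensions $d\geq4$, blow-up was proved for complex-valued solutions by Shao, Wei and Zhang \cite{SWZ1} and by Buckmaster and Chen \cite{BC}. For real-valued solutions it was proved recently by Cadiot, Ionescu and Palasek \cite{CIP} (for certain $d\ge6$) and by Shao, Wei and Zhang \cite{SWZ2} (for $d\geq4$ and large odd $q$).

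We show that radial global regularity can hold at supercritical powers, and that it can be enforced by \emph{adding} a defocusing term. Fix a smooth convex function $\psi:\R\to[0,\infty)$ with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$. Given increasing sequences $(A_k)$ and $(K_k)$, set
\begin{align}
W(u)=\sum_{k\geq1}\psi\big(K_k(|u|-A_k)\big)\frac{u}{|u|}.\label{W}
\end{align}
The $k$th term is globally Lipschitz. It vanishes for $|u|\leq A_k$, and is essentially linear with slope $K_k$ afterwards. We write $\tilde H^s=\dot H^s\cap\dot H^1$. We begin with an explicit example.

\begin{theorem}[A septic example]\label{t.1}
Let $d=3$, $N=1$, $A_k=2^{29^k}$ and $K_k=A_k^{58}$. The function $F(u)=u^7+W(u)$ is smooth, odd, convex on $[0,\infty)$, and satisfies
\[|u|^7\leq|F(u)|\leq |u|^7+2|u|^{59}.\]
For all radial $(u_0,u_1)\in\tilde H^2\times H^1$, the solution of (NLW) is global, scatters at $\pm\infty$, and obeys
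\begin{align}
\|(u,u_t)\|_{L_t^\infty(\R;\tilde H^2\times H^1)}\leq C\big(1+\|(u_0,u_1)\|_{\tilde H^2\times H^1}\big)^C.\label{poly}
\end{align}
\end{theorem}

For the general statement, call $(A_k,K_k)$ \emph{$m$-admissible} if
\begin{align}
A_1\geq2,\qquad A_k^m\leq K_k\leq A_{k+1}^{q-q_d}\quad\textrm{for all }k\geq1.\label{adm}
\end{align}
We say that $F_*=\nabla G_*$, with $G_*\in C^2(\R^N)$, is \emph{defocusing of order $q$} if
\begin{align}
|u|^{q+1}\lesssim G_*(u)\leq\tfrac13\,u\cdot F_*(u),\qquad |DF_*(u)|\lesssim|u|^{q-1}.\label{order}
\end{align}
This includes $|u|^{q-1}u$, real or complex, and the gradient of every positive $C^2$ potential homogeneous of degree $q+1$. Our main result is the following.

\begin{theorem}[Radial power-supercritical NLW on $\R^3$]\label{t.2}
Let $d=3$, $5<q<9$, and
\[m>m(q):=4+\frac{4(2q-1)(q-5)}{9-q}.\]
Let $(A_k,K_k)$ be $m$-admissible, let $F_*$ be defocusing of order $q$, and let $F=F_*+W$. Then for all radial $(u_0,u_1)\in\tilde H^2\times H^1$, the solution of (NLW) is global, is bounded in $\tilde H^2\times H^1$, and scatters in this space at $\pm\infty$.
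\end{theorem}

The term $W$ depends neither on the data nor on $F_*$. It can be kept small in two senses. First, $A_1$ is arbitrary, and for $K_k\leq|u|\leq A_{k+1}$ we have $|W(u)|\leq2|u|^2$. Thus $F$ may be taken equal to $F_*$ on any given ball, and asymptotic to $F_*$ outside an arbitrarily sparse sequence of ranges $A_k\le |u|\le K_k$. Second, if $K_k=A_k^m$ then $|W(u)|\leq2|u|^{m+1}$, and $m(q)+1\to5$ as $q\to5$.

The method also applies in the radial setting of \cite{BD}, with a smaller range of powers.

\begin{theorem}[Radial power-supercritical NLW on $\R^4$]\label{t.3}
Let $d=4$, $N=1$ and $3<q<3+\frac1{14}$. If $m$ is sufficiently large depending on $q$, $(A_k,K_k)$ is $m$-admissible, and $F(u)=|u|^{q-1}u+W(u)$, then every radial $(u_0,u_1)\in\tilde H^3\times H^2$ gives rise to a global solution of (NLW).
\end{theorem}

To our knowledge, these are the first odd nonlinearities in dimension $d\geq3$ that are bounded below in size by a supercritical power and for which all smooth radial data are known to give global solutions. We do not settle the pure power equation on $\R^3$, since the proof uses $W$ in an essential way. We also do not know whether Theorem \ref{t.2} holds for $q\geq9$, or without symmetry.

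The idea of the proof is as follows. For given data, only one term of \eqref{W} matters. After rescaling it becomes a stiff spring of slope $K$ acting on $\{|u|>1\}$. The solution enters this set only to a small depth. As a result, the potential energy density is smaller than the Morawetz density by a factor $\lambda\approx K^{-1/2}$. This lets us localize the Morawetz estimate to a shell of thickness $\lambda$ around an incoming light cone, and we find that such a shell carries energy of size about $\lambda$. The spring cannot create structure finer than $1/K$, so the amplitude which can reach the origin is at most $M\approx(K\lambda)^{1/2}\approx K^{1/4}$. For $|u|\leq M$, the supercritical term is dominated by a critical one with coupling $M^{q-5}$. It is perturbative when $M^{q-5}\lambda^2\ll1$, which is the condition $q<9$. No step loses an exponential.

The picture behind this argument comes from the vibrating string with an obstacle, where elastic reflection preserves the size of the derivatives along characteristics; see Schatzman \cite{Sch} and Bamberger--Schatzman \cite{BS}. We use no result from those papers. The identities for incoming and outgoing energy in Section \ref{s.2} are classical, and were developed systematically for radial solutions by Shen \cite{Shen}.

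\subsection*{Outline}
Section \ref{s.2} recalls the local theory and the basic identities. Section \ref{s.3} proves the Morawetz estimates on thin shells. These are used in Section \ref{s.4} to prove Theorem \ref{t.2}, and adapted in Section \ref{s.5} to prove Theorem \ref{t.3}. The appendix proves \eqref{poly} and completes the proof of Theorem \ref{t.1}.

\section{Preliminaries}\label{s.2}

We write $X\lesssim Y$ for $X\leq CY$. In Section \ref{s.3} and Proposition \ref{p.sup}, implicit constants depend only on $q$. We set $\partial_\pm=\partial_t\pm\partial_r$. An \emph{outgoing ray} is a line $t-r=\textrm{const}$, and an \emph{incoming ray} is a line $t+r=\textrm{const}$. Integrals in $(t,r)$ are taken with respect to $dr\,dt$, over the part of the indicated set which lies in $[0,T]\times[0,\infty)$.

\subsection{Local theory and the radial Sobolev embedding}
We use the standard local theory in $\tilde H^2\times H^1(\R^3)$ and in $\tilde H^3\times H^2(\R^4)$. In both cases $u$ is bounded on compact time intervals. There is a unique maximal solution, it is radial if the data are, it conserves energy, and it continues as long as $\|u(t)\|_{L^\infty}$ stays bounded. By time reversal we consider only $t\geq0$. The Cauchy--Schwarz inequality gives
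\begin{align}
r^{d-2}|u(t,r)|^2\leq E[u_0,u_1].\label{sob}
\end{align}

Note that $0\leq\psi'\leq1$ and $\psi(y)\geq y-1$. For the values of $m$ in our theorems, \eqref{adm} implies $A_k\to\infty$ and $K_{k+1}\geq2K_k$.

\subsection{Incoming and outgoing energy on $\R^3$}
Set
\[v=ru,\qquad g=\partial_+v=u+r\partial_+u,\qquad h=-\partial_-v=u-r\partial_-u.\]
By Hardy's inequality, $g$ and $h$ belong to $C_tH^1_r(0,\infty)$. In particular they are continuous, and bounded by a multiple of $\|(u,u_t)\|_{\tilde H^2\times H^1}$. This regularity justifies the computations below. We have $g=h=u$ at $r=0$, and (NLW) reads
\begin{align}
\partial_-g=-rF(u),\qquad \partial_+h=rF(u).\label{gh}
\end{align}
Given $\Phi\in C^1(\R^N)$, put
\[D=r\big(u\cdot\nabla\Phi(u)-2\Phi(u)\big),\qquad S=r\big(F(u)-\nabla\Phi(u)\big).\]
Multiplying \eqref{gh} by $g$ and $h$ gives
\begin{align}
\partial_-\big(\tfrac12|g|^2\big)+\partial_+\big(r^2\Phi(u)\big)&=-D-S\cdot g,\label{in}\\
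\partial_+\big(\tfrac12|h|^2\big)+\partial_-\big(r^2\Phi(u)\big)&=D+S\cdot h.\label{out}
\end{align}
With $\Phi=G$, integration of \eqref{in} yields the Morawetz estimate
\begin{align}
\iint r\big(u\cdot F(u)-2G(u)\big)\lesssim E[u_0,u_1].\label{mor}
\end{align}

\section{Morawetz estimates on thin shells}\label{s.3}

In this section $d=3$, and we work with a normalized equation. Let $K$ be sufficiently large and $1\leq B\leq K^{1/9}$. Suppose that $F=F_0+F_1$, where $F_i=\nabla G_i$ and $G_i(0)=0$, and assume the following.
\begin{enumerate}
\item[(A1)] $G_0\geq0$, $u\cdot F_0\geq0$ and $|F_0(u)|\leq B(|u|^5+|u|^q)$ for all $u$. Also $u\cdot F_0\geq\frac52G_0$ for $|u|\geq2$.
\item[(A2)] $F_1(u)=\varphi(|u|)u/|u|$, where $\varphi$ is smooth, convex and zero on $[0,1]$, with $0\leq\varphi'\leq K$ and $\varphi(y)\geq K(y-1)-1$.
\item[(A3)] $u$ is a radial solution on $[0,T]$ with energy at most $1$, and $|g|,|h|\leq1$ at $t=0$.
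\end{enumerate}
Since $v_r=(g+h)/2$, we have $|u|\leq1$ at $t=0$. By \eqref{sob}, $|u|\leq r^{-1/2}$, so $F_1(u)=0$ for $r\geq1$. Set
\begin{align}
\lambda=C_1B^2K^{-1/2}\log K,\label{lambda}
\end{align}
where $C_1\geq1$ will be fixed in Lemma \ref{l.depth}. For $K$ large we have $4/K\leq\lambda\leq1/4$. The implicit constants in the next three lemmas do not depend on $C_1$.

The three lemmas are proved under the bootstrap hypothesis
\begin{align}
r(|u|-1)\leq\lambda\quad\textrm{on }[0,T]\times[0,\infty).\label{boot}
\end{align}
In particular, $|u|\leq2$ for $r\geq\lambda$.

Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. We use \eqref{in} and \eqref{out} with
\begin{align}
\Phi(u)=G_1(u)+\zeta(|u|)G_0(u).\label{Phi}
\end{align}
Then $F-\nabla\Phi$ vanishes for $|u|\geq3$ and is $O(B|u|^5)$. Hence
\begin{align}
|S|\lesssim B(1+r)^{-3/2}.\label{S}
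\end{align}
By the convexity of $\varphi$, we have $G_1\leq\frac12(|u|-1)|F_1|$, and so $u\cdot F_1-2G_1\geq|F_1|$. Together with (A1) and $\zeta'\geq0$, this gives
\begin{align}
D\geq r|F_1|+\tfrac12r\zeta G_0.\label{D}
\end{align}
By \eqref{boot}, $r^2G_1\leq\frac\lambda2r|F_1|$, and $r\leq\lambda$ wherever $\zeta(|u|)\neq0$. We arrive at the key pointwise inequality
\begin{align}
0\leq r^2\Phi\leq2\lambda D.\label{key}
\end{align}
It allows us to use the weight $\chi(y)=e^{-|y|/(8\lambda)}$, which varies on the scale $\lambda$, because
\begin{align}
2|\chi'|\,r^2\Phi\leq\tfrac12\chi D.\label{absorb}
\end{align}

\begin{lemma}[Incoming shells]\label{l.in}
Assume \eqref{boot}. For every interval $I$ of length $\lambda$, every $\tau\in[0,T]$ and every $c\in\R$,
\begin{align}
\int_I\big(|g|^2+r^2\Phi\big)(\tau,r)\,dr&\lesssim B^2\lambda,\label{in1}\\
\int_I|g(t,t-c)|^2dt&\lesssim B^2\lambda,\label{in2}\\
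\int_I|u(t,0)|^2dt+\iint_{t+r\in I}D&\lesssim B^2\lambda.\label{in3}
\end{align}
Moreover,
\begin{align}
|u(t,r)|\lesssim B(\lambda/r)^{1/2}\quad\textrm{for }r\leq\lambda.\label{point}
\end{align}
\end{lemma}

\begin{proof}
Fix $s_0\in\R$ and write $\chi=\chi(t+r-s_0)$, so that $\partial_-\chi=0$ and $\partial_+\chi=2\chi'$. Multiply \eqref{in} by $\chi$ and integrate over $\{t\leq\tau,\ t-r\leq c\}$. At $t=0$ we have $\Phi(u)=0$ and $|g|\leq1$. Using \eqref{absorb}, we obtain
\begin{align}
\nonumber\int_{t=\tau}\chi\big(\tfrac12|g|^2+r^2\Phi\big)dr+\int_{t-r=c}\chi|g|^2dt+\frac12\int_{r=0}\chi|u|^2dt&+\frac12\iint\chi D\\
&\leq C\lambda+\iint\chi|S||g|,\label{in4}
\end{align}
where the integrals are restricted to this region.

Let $X=\sup_c\int_{t-r=c}\chi|g|^2dt$, which is finite. On the ray $t-r=c$, put $s=t+r$. Then $r=(s-c)/2$, and \eqref{S} gives
\[|S|\lesssim B(1+|s_0-c|)^{-3/2}(1+|s-s_0|)^{3/2}.\]
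By Cauchy--Schwarz,
\[\int_{t-r=c}\chi|S||g|\,dt\lesssim B(1+|s_0-c|)^{-3/2}(\lambda X)^{1/2}.\]
Integrating in $c$, we see that the right side of \eqref{in4} is $O(\lambda+B(\lambda X)^{1/2})$. Taking $\tau=T$ and the supremum over $c$ gives $X\lesssim B^2\lambda$. Every term on the left of \eqref{in4} is therefore $O(B^2\lambda)$. Suitable choices of $s_0$ yield \eqref{in1}--\eqref{in3}.

For \eqref{point}, follow the outgoing ray backward from $(t,r)$ until it meets $\{r=0\}$ or $\{t=0\}$. At that endpoint $|v|\leq r$. Since $\partial_+v=g$, \eqref{in2} gives $|v(t,r)|\leq r+CB(\lambda r)^{1/2}$.
\end{proof}

In \eqref{out} the term $D$ has the unfavorable sign. We control it by a second multiplier, at the cost of a logarithm.

\begin{lemma}[Outgoing shells]\label{l.out}
Assume \eqref{boot}. For every interval $I$ of length $\lambda$ and every $\tau\in[0,T]$,
\[\int_I|h(\tau,r)|^2dr\lesssim B^2\lambda\log^2K.\]
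\end{lemma}

\begin{proof}
Let $Y<\infty$ be the supremum of the left side over $I$ and $\tau$. Multiply \eqref{out} by $\chi=\chi(t-r-c)$ and integrate over $\{t\leq\tau\}$. By \eqref{absorb},
\[\frac12\int_{t=\tau}\chi|h|^2dr\leq C\lambda+\frac12\int_{r=0}\chi|u|^2dt+\frac32\iint\chi D+\iint\chi|S||h|.\]
We decompose the weight into intervals of length $\lambda$. By \eqref{in3}, the integral on $r=0$ is $O(B^2\lambda)$. By \eqref{S}, at each time $t$,
\[\int\chi|S||h|\,dr\lesssim B(1+|t-c|)^{-3/2}(\lambda Y)^{1/2}.\]
Consequently
\begin{align}
Y\lesssim B^2\lambda+B(\lambda Y)^{1/2}+\sup_{|J|=\lambda}\iint_{t-r\in J}D.\label{Y}
\end{align}

Fix an interval $J$ of length $\lambda$, with center $c$. The set $\{t-r\in J,\ r\leq2\lambda\}$ is covered by boundedly many of the strips in \eqref{in3}, so it contributes $O(B^2\lambda)$.

For $r\geq2\lambda$ we have $\Phi=G_1$. Hence $D\leq r\,u\cdot F_1\leq r\,u\cdot F$ there, and $D=0$ for $r\geq1$. Choose a cutoff $\eta=\eta_1(r)\eta_2(t-r)$ with values in $[0,1]$, as follows. The function $\eta_1$ equals $1$ on $[2\lambda,1]$, is supported in $[\lambda,2]$, and satisfies $|\eta_1'|\lesssim1/r$. The function $\eta_2$ equals $1$ on $J$ and is supported in $[c-\lambda,c+\lambda]$. By \eqref{gh} and $\partial_+u=(g-u)/r$,
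\[\partial_+(\eta\,u\cdot h)=\eta\,r\,u\cdot F+\eta\,\frac{h\cdot(g-u)}{r}+\eta_1'\eta_2\,u\cdot h.\]
On the support of $\eta$ we have $|u|\leq2$, $|t-c|\leq3$ and $r\gtrsim\lambda+|t-c|$. Each time slice of this support has length at most $2\lambda$. Integrating over $[0,T]$, and using Cauchy--Schwarz and \eqref{in1} on each slice, we get
\[\iint\eta\,r\,u\cdot F\lesssim(\lambda Y)^{1/2}+\int_{|t-c|\leq3}\frac{B(\lambda Y)^{1/2}}{\lambda+|t-c|}\,dt\lesssim B(\lambda Y)^{1/2}\log K.\]
Since $u\cdot F\geq0$, this bounds the remaining part of the last term of \eqref{Y}. Thus $Y\lesssim B^2\lambda+B(\lambda Y)^{1/2}\log K$, and the lemma follows.
\end{proof}

\begin{lemma}[Depth of penetration]\label{l.depth}
If $C_1$ is sufficiently large, then \eqref{boot} implies $r(|u|-1)\leq\lambda/2$.
\end{lemma}

\begin{proof}
Fix a time and let $w=(|v|-r-\lambda/4)_+$, which vanishes for $r\geq1$. By (A2),
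\begin{align}
G_1(u)\geq\tfrac K2\big(|u|-1-K^{-1}\big)_+^2.\label{G1}
\end{align}
As $1/K\leq\lambda/4$, it follows that $r^2\Phi\geq\frac K2w^2$. Also $|w_r|\leq|g|+|h|+1$. For any interval $I\subset[0,\infty)$ of length $\lambda$, Lemmas \ref{l.in} and \ref{l.out} give
\[\|w\|_{L^2(I)}^2\lesssim B^2\lambda/K,\qquad\|w_r\|_{L^2(I)}^2\lesssim B^2\lambda\log^2K.\]
Therefore, by \eqref{lambda},
\begin{align*}
\sup_Iw^2&\leq\lambda^{-1}\|w\|_{L^2(I)}^2+2\|w\|_{L^2(I)}\|w_r\|_{L^2(I)}\\
&\lesssim B^2K^{-1}+B^2\lambda K^{-1/2}\log K\lesssim\lambda^2/C_1.
\end{align*}
For $C_1$ large this gives $w\leq\lambda/4$.
\end{proof}

We now fix $C_1$. The quantity $\sup_rr(|u|-1)_+$ is continuous in $t$ and vanishes at $t=0$. A continuity argument, applying Lemma \ref{l.depth} on subintervals $[0,T']$, gives the following.

\begin{proposition}\label{p.shell}
Under (A1)--(A3), with $K$ sufficiently large and $B\leq K^{1/9}$, the bound \eqref{boot} and the conclusions of Lemma \ref{l.in} hold on $[0,T]$.
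\end{proposition}

\section{Proof of Theorem \ref{t.2}}\label{s.4}

We first turn the shell estimates into a pointwise bound. We then rescale to the setting of Section \ref{s.3}, and finally prove scattering.

\subsection{A pointwise bound}

\begin{proposition}\label{p.sup}
Let $5<q<9$. There is $c_0\in(0,1)$ with the following property. Suppose that $B\geq1$, $K\geq1/c_0$ and
\begin{align}
B^{2q-1}K^{-(9-q)/4}(\log K)^{q-3}\leq c_0.\label{small}
\end{align}
Set $M=B^2K^{1/4}\log K$. If (A1)--(A3) hold and $|u|\leq M$ on $[0,T]$, then $|u|\leq M/2$ on $[0,T]$.
\end{proposition}

\begin{proof}
Condition \eqref{small} implies $B\leq K^{1/9}$, so Proposition \ref{p.shell} applies. Let $L=1+\sup|g|<\infty$. Integrating $\partial_+v=g$ along outgoing rays shows that $|u|\leq L$. It therefore suffices to bound $L$.

Let
\[g_1(t,r)=-\int_0^t\big(rF_1(u)\big)(t',t+r-t')\,dt'\]
be the part of $g$ generated by $F_1$, and let $L_1=\sup_{r\geq\lambda}|g_1|$. For $r\geq\lambda/2$ we have $|u|\leq3$, and so $r|F_0(u)|\lesssim B(1+r)^{-3/2}$. By \eqref{gh},
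\begin{align}
|g-g_1|\lesssim B\quad\textrm{for }r\geq\lambda/2.\label{g1}
\end{align}

\emph{The region $r\leq\lambda$.} Here $r|F_1(u)|\leq K\lambda$ by \eqref{boot}, and $|F_0(u)|\leq2BM^{q-5}|u|^5$. By \eqref{point}, the integral of $r|F(u)|$ over the part of any incoming ray in this region is at most a multiple of
\[K\lambda^2+BM^{q-5}\int_0^\lambda r\min\big\{L,B(\lambda/r)^{1/2}\big\}^5dr\lesssim K\lambda^2+B^5M^{q-5}\lambda^2L.\]
The coefficient $B^5M^{q-5}\lambda^2$ equals $C_1^2$ times the left side of \eqref{small}. For small $c_0$ the last term can be absorbed, and with \eqref{g1} we obtain
\begin{align}
L\lesssim B+K\lambda^2+L_1.\label{L}
\end{align}

\emph{The region $r\geq\lambda$.} We have
\[\partial_-\partial_+g_1=-\partial_+\big(rF_1(u)\big)=-F_1(u)-DF_1(u)(g-u).\]
The right side is bounded by $3KL$, since $|DF_1|\leq K$, and it vanishes for $r\geq1$. At $t=0$ we have $g_1=0$ and $F_1(u)=0$, so $\partial_+g_1=0$ there. Integrating along incoming rays gives
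\begin{align}
|\partial_+g_1|\leq3KL.\label{lip}
\end{align}

Suppose that $L_1$ exceeds a sufficiently large multiple of $B+K\lambda^2$. Then $L\lesssim L_1$ by \eqref{L}, and $|g-g_1|\leq L_1/8$ for $r\geq\lambda/2$. Pick a point with $r\geq\lambda$ at which $|g_1|\geq L_1/2$. Follow the outgoing ray backward from this point for a time $c/K$, where $c>0$ is small. By \eqref{lip}, $|g_1|\geq L_1/4$ on this segment. In particular the segment does not reach $t=0$, where $g_1$ vanishes. It stays in $r\geq\lambda/2$, so $|g|\geq L_1/8$ on it. Now \eqref{in2} gives $L_1^2/K\lesssim B^2\lambda$.

In either case, using \eqref{lambda} and $B\leq K^{1/9}$,
\[L\lesssim B+K\lambda^2+B(K\lambda)^{1/2}\lesssim B^2K^{1/4}(\log K)^{1/2}.\]
For $K$ large this gives $L\leq M/2$.
\end{proof}

\subsection{Global existence}\label{ss.global}
Let $u$ be the maximal solution in Theorem \ref{t.2}, and put
\[R=\|(u_0,u_1)\|_{\tilde H^2\times H^1},\qquad E=\max\{1,E[u_0,u_1]\}.\]
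We choose $k$ large, write $A=A_k$, and rescale:
\[\tilde u(t,x)=A^{-1}u(\mu t,\mu x),\qquad\mu=E/A^2.\]
Then $\tilde u$ solves (NLW) with nonlinearity $E^2A^{-5}F(A\tilde u)$, and its energy is at most $1$. The functions $g$ and $h$ are divided by $A$. So (A3) holds if $A\geq CR$.

Let $F_1$ be the rescaled $k$th term of $W$. If $E^2\leq A^5$, it satisfies (A2) with
\[K=E^2A^{-4}K_k\geq A^{m-4}.\]

Let $F_0$ be the rescaling of $F_*+W_<$, where $W_<=\nabla G_<$ is the sum of the terms of $W$ with index $j<k$. By \eqref{adm}, $\sum_{j<k}K_j\leq2A^{q-5}$. As $W_<$ vanishes for $|u|\leq1$, we have $|W_<(u)|\leq2A^{q-5}|u|^5$. Hence the size bound in (A1) holds with
\[B=C_*E^2A^{q-5},\]
where $C_*\geq2$ depends only on $F_*$. Next, $u\cdot W_<\geq2G_<\geq0$ by convexity. For $|u|\geq2A$ and $A$ large, \eqref{order} gives $G_<\leq A^{q-5}|u|^2\leq G_*$. For such $u$,
\[u\cdot(F_*+W_<)-2(G_*+G_<)\geq G_*\geq\tfrac12(G_*+G_<).\]
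This verifies the rest of (A1).

The assumption $m>m(q)$ says that $(m-4)(9-q)/4>(2q-1)(q-5)$. So the left side of \eqref{small} is $O(E^{2(2q-1)}A^{-\gamma})$ for some $\gamma>0$. All the hypotheses on $B$ and $K$, and all the conditions imposed above, therefore hold provided that
\begin{align}
A_k\geq C(1+R+E)^C,\label{Ak}
\end{align}
where $C$ depends only on $q$, $m$ and $F_*$. Fix such a $k$.

It remains to account for the terms of $W$ with index $j>k$. By \eqref{small}, $BM^{q-5}\leq K$. Hence
\[(AM)^{q-5}\leq A^{q-5}K/B\leq K_k\leq A_{k+1}^{q-5},\]
that is, $AM\leq A_{k+1}$. So these terms vanish as long as $|\tilde u|\leq M$. Initially $|\tilde u|\leq1$. By Proposition \ref{p.sup} and continuity, $|\tilde u|\leq M/2$ throughout the lifespan. Thus $u$ is global, and
\begin{align}
\|u\|_{L^\infty_{t,x}}\leq A_{k+1}.\label{sup}
\end{align}

\subsection{Scattering}\label{ss.scat}
Put $\Lambda=A_{k+1}$, and let $C_F$ be such that $|DF(u)|\leq C_F|u|^{q-1}$ for $|u|\leq\Lambda$. We have $u\cdot F-2G\geq G_*\gtrsim|u|^{q+1}$. So \eqref{mor} and \eqref{sob} give $\|u\|_{L^{q+3}_{t,x}}^{q+3}\lesssim E^2$, and \eqref{sup} then gives
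\[\big\||u|^{q-1}\big\|_{L^2_{t,x}}^2\lesssim\Lambda^{q-5}E^2.\]

We use the endpoint Strichartz estimate of Klainerman and Machedon \cite{KlM}. For radial $u$ on $I\times\R^3$ and $t_0\in I$, it states that
\[\|u\|_{L_t^2L_x^\infty}\lesssim\|\nabla_{t,x}u(t_0)\|_{L^2}+\|u_{tt}-\Delta u\|_{L_t^1L_x^2}.\]
By H\"older's inequality,
\[\|F(u)\|_{L_t^1L_x^2}\leq C_F\big\||u|^{q-1}\big\|_{L^2_{t,x}}\|u\|_{L_t^2L_x^\infty}.\]
Divide $\R$ into $O(1+C_F^2\Lambda^{q-5}E^2)$ intervals on which $C_F\||u|^{q-1}\|_{L^2_{t,x}}$ is small. On each of them $\|u\|_{L_t^2L_x^\infty}\lesssim E^{1/2}$. Summing,
\begin{align}
\|u\|_{L_t^2L_x^\infty}^2\lesssim E\big(1+C_F^2\Lambda^{q-5}E^2\big).\label{L2}
\end{align}
Since $\|u\|_{L^6}+\|\nabla u\|_{L^2}\lesssim E^{1/2}$ and $q\geq5$, it follows that
\begin{align}
\|F(u)\|_{L_t^1H_x^1}\lesssim C_F\Lambda^{q-3}E^{3/2}\|u\|_{L_t^2L_x^\infty}^2<\infty.\label{FH1}
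\end{align}
By Duhamel's formula, $(u,u_t)$ is bounded in $\tilde H^2\times H^1$ and approaches free waves in this space as $t\to\pm\infty$. This proves Theorem \ref{t.2}.\qed

\section{Proof of Theorem \ref{t.3}}\label{s.5}

On $\R^4$ the reduction to one space variable produces an inverse-square potential. Away from the axis $u$ is bounded, so this potential can be treated as a source. Near the axis it adds to the Morawetz density. In place of the pointwise argument of Section \ref{s.4}, we use the local energy estimate (see \cite{MS,MT}). If $\phi_{tt}-\Delta\phi=f_1+f_2$ on $[0,T]\times\R^4$, then
\begin{align}
\nonumber\|\nabla_{t,x}\phi\|_{L_t^\infty L_x^2}&+\sup_\rho\rho^{-3/2}\|\phi\|_{L^2(\Omega_\rho)}\\
&\lesssim\|\nabla_{t,x}\phi(0)\|_{L^2}+\|f_1\|_{L_t^1L_x^2}+\sum_\rho\rho^{1/2}\|f_2\|_{L^2(\Omega_\rho)},\label{LE}
\end{align}
where $\rho$ ranges over $2^{\mathbb Z}$ and $\Omega_\rho=[0,T]\times\{\rho\leq|x|\leq2\rho\}$.

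\begin{proof}[Proof of Theorem \ref{t.3}]
Fix $\delta>0$ such that
\begin{align}
3\delta+(1+2\delta)(q-3)<\tfrac1{14},\label{delta}
\end{align}
and let $m\geq2+2/\delta$. Fix the data and a time $T_0<\infty$. It suffices to bound $u$ on the part of its lifespan that lies in $[0,T_0]$. We take $k$ large depending on the data and on $T_0$.

\emph{Rescaling.} With $E$ and $A=A_k$ as before, replace $u$ by $A^{-1}u(\mu t,\mu x)$, where now $\mu=E^{1/2}/A$. The new nonlinearity is $EA^{-3}F(Au)$. The energy is at most $1$, so $|u|\leq1/r$. Define $F_0$ and $F_1$ as in Section \ref{ss.global}. The same computations show that (A2) holds with $K=EA^{-2}K_k$. They also show that (A1) holds with its size bound replaced by
\[|F_0'(u)|\leq B\big(u^2+|u|^{q-1}\big),\qquad B=CEA^{q-3}.\]

Set $v=r^{3/2}u$ and $g=\partial_+v$. For large $k$, the following hold.
\begin{itemize}
\item $A$, $B$ and $T_0/\mu$ are at most $K^\delta$, and $K\leq K_k$.
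\item At $t=0$ we have $|u|\leq1$ and $|g|\leq1$. (The original $g$ is bounded by the radial Sobolev inequality, and is multiplied by $E^{-1/4}A^{-1/2}$.)
\item At $t=0$, the $L^2$ norms of $\nabla_{t,x}u_t$ and $\nabla_{t,x}u_{tt}$ are at most $1$.
\end{itemize}
Let
\[M=K^{1+2\delta},\qquad\lambda=K^{-1/14}.\]
By \eqref{delta}, $(AM)^{q-3}\leq K\leq A_{k+1}^{q-3}$. So the terms of $W$ with index $j>k$ vanish for $|u|\leq M$. On this range $|F'|+|F''|\leq K^C$. By continuity, it suffices to assume that $|u|\leq M$ on $[0,T]$, with $T\leq K^\delta$, and to prove that $|u|\leq M/2$ there.

\emph{Depth of penetration.} Let $w=(|v|-(1+K^{-1})r^{3/2})_+$, which vanishes for $r\geq1$. By \eqref{G1}, the energy bound and Hardy's inequality, $\|w\|_{L^2(dr)}^2\lesssim1/K$ and $\|w_r\|_{L^2(dr)}\lesssim1$. Hence $w\lesssim K^{-1/4}$, and
\begin{align}
r^{3/2}(|u|-1)\lesssim K^{-1/4}=\lambda^{7/2}.\label{depth4}
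\end{align}
In particular $|u|\leq2$ for $r\geq\lambda$.

\emph{The shell estimate.} The equation reads $\partial_-g=-\frac34r^{-2}v-r^{3/2}F(u)$. Let $\omega(r)$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,\lambda]$ and to $0$ on $[2\lambda,\infty)$. With $\Phi$ as in \eqref{Phi}, multiplication by $g$ gives
\[\partial_-\big(\tfrac12g^2\big)+\partial_+P=-D-Sg,\]
where now
\begin{align*}
P&=r^3\Phi+\tfrac38\omega ru^2,\\
D&=\tfrac32r^2(u\Phi'-2\Phi)+\tfrac34\omega u^2-\tfrac38\omega'ru^2,\\
S&=r^{3/2}(F-\Phi')+\tfrac34(1-\omega)r^{-1/2}u.
\end{align*}
As in \eqref{D}, we have $D\gtrsim r^2|F_1|+r^2\zeta G_0+\omega u^2$.

We claim that $P\lesssim\lambda D$. The terms $r^3\zeta G_0$ and $\omega ru^2$ are supported in $r\leq2\lambda$, so only $r^3G_1$ needs attention. For $r\geq\lambda^5$, \eqref{depth4} gives $r(|u|-1)\lesssim\lambda$, and so $r^3G_1\lesssim\lambda r^2|F_1|$. For $r\leq\lambda^5$, we have $r^3G_1\leq Kr^3u^2\leq\lambda u^2$. This proves the claim.

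Next, $|S|\lesssim B\,b(r)$ with $b(r)=(\lambda+r)^{-1/2}(1+r)^{-1}$. This function satisfies
\[\int_0^\infty b\,dr\lesssim1,\qquad b(r)\leq b(r')\big(1+|r-r'|/\lambda\big)^{3/2}.\]
At $t=0$ we have $g^2+P\lesssim1$. The proof of Lemma \ref{l.in} now applies, with the weight $e^{-c|y|/\lambda}$ for a small constant $c>0$, and with $b$ in place of $(1+r)^{-3/2}$. It gives \eqref{in2}. Integrating $\partial_+v=g$ along outgoing rays, we get $|v|\lesssim B(\lambda r)^{1/2}$ for $r\leq\lambda$. Thus
\begin{align}
|u|\lesssim\min\big\{M,B\lambda^{1/2}/r\big\}\quad\textrm{for }r\leq\lambda.\label{point4}
\end{align}

\emph{Higher derivatives.} Put $\varepsilon=B^3M^{q-3}\lambda$. By \eqref{delta}, $\varepsilon\leq K^{-\gamma}$ for some $\gamma>0$. The function $\phi=u_t$ solves
\[\phi_{tt}-\Delta\phi=-V_1\phi-V_2\phi,\qquad V_2=F_0'(u)\mathbf 1_{|u|>2},\qquad|V_1|\lesssim K.\]
By conservation of energy, $\|V_1\phi\|_{L_t^1L_x^2}\lesssim KT$. The potential $V_2$ is supported in $r\leq\lambda$, and $|V_2|\lesssim BM^{q-3}u^2$. So \eqref{point4} gives
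\[\sum_\rho\rho^2\|V_2\|_{L^\infty(\Omega_\rho)}\lesssim\varepsilon\log K\ll1.\]
The left side of \eqref{LE} is finite, because $F'(u)\phi\in L^1_tL^2_x$. We may therefore absorb the contribution of $V_2$, and we find
\[\|\nabla_{t,x}u_t\|_{L_t^\infty L_x^2}\lesssim K^{1+\delta}.\]

At each time, $\|F_1(u)\|_{L^2}+\|F_0(u)\mathbf 1_{|u|\leq2}\|_{L^2}\lesssim K$ by the energy bound. By \eqref{point4},
\[\|F_0(u)\mathbf 1_{|u|>2}\|_{L^2}\lesssim BM^{q-3}\|u^3\|_{L^2(r\leq\lambda)}\lesssim\varepsilon M.\]
Since $\Delta u=u_{tt}+F(u)$, we obtain $\|u\|_{\dot H^2}\lesssim K^{1+\delta}+\varepsilon M$.

Finally, $u_{tt}$ solves the wave equation with source $-F'(u)u_{tt}-F''(u)u_t^2$. This source has $L^2_x$ norm at most $K^C$, because $\dot H^1(\R^4)\subset L^4$. The energy inequality and (NLW) then give $\|u\|_{\dot H^3}\leq K^C$. We apply Bernstein's inequality, using the $\dot H^1$ bound at frequencies below $1$, the $\dot H^2$ bound between $1$ and $K^C$, and the $\dot H^3$ bound above $K^C$. The result is
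\[\|u\|_{L^\infty}\lesssim1+\big(K^{1+\delta}+\varepsilon M\big)\log K.\]
For $k$ large this gives $\|u\|_{L^\infty}\leq M/2$, as required.
\end{proof}

\appendix

\section{Polynomial bounds}

The argument of Section \ref{s.4} never applies Gronwall's inequality. When the levels $A_k$ are not too far apart, it therefore gives polynomial bounds.

\begin{proposition}\label{p.poly}
In Theorem \ref{t.2}, suppose that $K_k=A_k^m=A_{k+1}^{q-5}$ for all $k$. Then \eqref{poly} holds, with $C$ depending only on $q$, $m$, $A_1$ and $F_*$.
\end{proposition}

\begin{proof}
In this case $|DW(u)|\leq2|u|^m$, and $W$ vanishes for $|u|\leq2$. Hence $G(u)\lesssim|u|^{q+1}+|u|^{m+2}$. Both exponents exceed $6$, and $\tilde H^2\subset L^6\cap L^\infty$, so $E\leq C(1+R)^C$.

Let $k$ be the least index satisfying \eqref{Ak}. Since $A_{j+1}=A_j^{m/(q-5)}$ for all $j$, we have $\Lambda=A_{k+1}\leq C(1+R)^C$. In Section \ref{ss.scat} we may take $C_F\lesssim\Lambda^m$. Then \eqref{L2} and \eqref{FH1} give $\|F(u)\|_{L_t^1H_x^1}\leq C(1+R)^C$, and \eqref{poly} follows from the energy inequality.
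\end{proof}

\begin{proof}[Proof of Theorem \ref{t.1}]
For $q=7$ we have $m(q)=56$. The given sequences satisfy $K_k=A_k^{58}=A_{k+1}^2$. Thus Theorem \ref{t.2} and Proposition \ref{p.poly} apply with $m=58$. The stated properties of $F$ follow from \eqref{W}, since $\psi$ is convex and $|W(u)|\leq2K_k|u|\leq2|u|^{59}$ for $A_k\leq|u|\leq A_{k+1}$.
\end{proof}

\end{document}
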